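# Sound from a Rydberg atom with an arbitrarily deep core

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Rydberg atom excited briefly inside a Bose-Einstein condensate launches density waves. Simulations of one Rydberg state have indicated that the waves outside the electron orbit hardly depend on the deep p-wave core of the interaction potential or on its radial oscillations. We determine when this is true. For the three-dimensional Gross-Pitaevskii equation with three-body loss, we prove that a small, briefly applied core of any depth, shape and time dependence acts on the resolved density as a point source with one complex strength. Both this strength and the error of the description are bounded independently of the depth, and the scaling of the bound on the strength is optimal. At leading order, the radial oscillations of a hydrogenic state with principal quantum number $\nu$ change the waves only by $O(\nu^{-2})$, uniformly in time. The core is hidden only until its sound arrives, which for the simulated parameters happens after the simulations end.

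## 1. Introduction

The electron of a highly excited atom can enclose thousands of atoms of a Bose-Einstein condensate (BEC) and set them in motion [1]. The imprinted phase turns into density waves, which have been proposed as a means to image or track the Rydberg atom [2–4] and have since been observed in situ [5]. Modelling them is difficult because the potential oscillates rapidly and, near the ion, a p-wave shape resonance makes it about $10^5$ times deeper than the chemical potential.

Tiwari et al. [6] simulated the Gross-Pitaevskii equation (GPE) for the $133s$ state of rubidium, using three potentials and several cutoffs of the core. They found the outgoing waves to be qualitatively insensitive to these choices, and attributed this to averaging over distances below the healing length. The later experiment [5] relied on that study to exclude short-range physics as the cause of its signal.

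Existing analytical work does not settle the question. Bogoliubov response theory [1] is perturbative in the potential. Treatments of the Rydberg potential to all orders use an ideal gas [7, 8], and the rigorous impurity dynamics of [9] concerns a mean-field scaling limit. It is known that a resonant contact impurity produces a saturated response growing as $t^{3/2}$ [10, 11]. We know of no result for the nonlinear GPE that controls the emitted waves uniformly over all cores.

Here we prove such a result. The main obstacle is that a deep core releases atoms of arbitrarily high energy, so energy estimates are of no use. We use the three-body loss term in their place, together with a version of the local smoothing estimate for Schrödinger equations [12]. Well-posedness with this loss term was studied in [13].

Section 2 defines the model. Section 3 bounds the effect of a core, states the main theorem, and applies it to the core and the oscillations in turn. Section 4 comments on heating, and section 5 states the limits of our results. The proofs are in the appendices. All numbers are evaluations of the formulas given here.

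## 2. Rydberg impurities in a homogeneous BEC

### 2.1. Potentials and pulse sequence

We consider $N_{\rm exc}$ excitations at arbitrary positions $\mathbf x_j$, during disjoint intervals $I_j=[t_j,t_j+T]\subset[0,t_*]$. The potential vanishes between these pulses. During $I_j$ it is

$$V=V_{{\rm o},j}(\mathbf x,t)+V_{{\rm c},j}(\mathbf x,t). \tag{1}$$

Both parts are real and bounded, but no estimate will involve their maxima. The *core* $V_{{\rm c},j}$ vanishes for $|\mathbf x-\mathbf x_j|>a$ and is otherwise arbitrary. It includes the shape resonance with any cutoff. The *orbital part* $V_{{\rm o},j}$ need only be square integrable, so it may oscillate arbitrarily fast.

With $m$ the atomic mass and $\|\cdot\|$ the spatial $L^2$ norm, define

$$\theta_j=-\frac1\hbar\int_{I_j}V_{{\rm o},j}\,dt,\qquad \beta=\max_j\frac1\hbar\int_{I_j}\|V_{{\rm o},j}\|\,dt,\qquad \varepsilon=\max\big(a,\sqrt{\hbar T/m}\big). \tag{2}$$

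Thus $\theta_j$ is the imprinted phase, $\beta$ measures the orbital potential, and $\varepsilon$ is the effective size of the core.

### 2.2. Condensate equation

The GPE with interaction constant $U_0$ and three-body loss rate $K_3>0$ is

$$i\hbar\partial_t\phi=\Big[-\frac{\hbar^2}{2m}\Delta+V+U_0|\phi|^2-\frac{i\hbar K_3}{2}|\phi|^4\Big]\phi,\qquad \phi(0)=\sqrt{\rho_0}. \tag{3}$$

Let $\mu=U_0\rho_0$, $c=\sqrt{\mu/m}$ and $\lambda=\hbar/mc$. Unless units are shown, lengths are measured in $\lambda$ and times in $\hbar/\mu$. Dividing $\phi$ by the homogeneous solution for $V=0$ gives

$$i\partial_t\psi=\Big[-\tfrac12\Delta+V+g(|\psi|^2-1)-\tfrac i2\kappa(|\psi|^4-1)\Big]\psi,\qquad \psi(0)=1, \tag{4}$$

where $g=(1+2\kappa_0t)^{-1/2}$, $\kappa=\kappa_0g^2$ and $\kappa_0=\hbar K_3\rho_0^2/\mu$.

We write $w=\psi-1$ and $n=|\psi|^2-1$. Solutions are taken with $w$ continuous in $L^2$ and in $L^6$ over space and time (Appendix A). The observable is $n_\sigma=G_\sigma*n$, where $G_\sigma$ is a normalised Gaussian whose standard deviation $\sigma$ represents the imaging resolution.

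Our running example uses the parameters of [6]:

- The inputs are $\rho_0=400\,\mu{\rm m}^{-3}$, $K_3=1.8\times10^{-41}\,{\rm m^6/s}$, $T=3.5\,\mu$s, $a=0.1\,\mu$m, $\sigma=0.5\,\mu$m and an orbital radius $R=1.79\,\mu$m.
- They give $\lambda=0.186\,\mu$m, $c=3.93\,\mu$m/ms, $\hbar/\mu=47.2\,\mu$s, $\kappa_0=1.36\times10^{-4}$ and $\varepsilon=a$.

## 3. Mean-field response

### 3.1. Saturation of the core in a single excitation

We screen off the core with the radial function

$$q(r)=\begin{cases}1,& r\le\varepsilon,\\ r^{-1}\big[\varepsilon+(1+\varepsilon/L)(r-\varepsilon)\big]e^{-(r-\varepsilon)/L},& r>\varepsilon,\end{cases}\qquad L=0.3\,\varepsilon. \tag{5}$$

It is continuously differentiable and lies in $[0,1]$. Direct integration gives

$$\|q\|^2=\tfrac{4\pi}3\varepsilon^3+\pi L(5\varepsilon^2+4\varepsilon L+L^2),\qquad \|\Delta q\|^2=\pi(\varepsilon^2+4\varepsilon L+5L^2)/L^3 .$$

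Hence $\|q\|\le A:=3.19\,\varepsilon^{3/2}$ and $\frac T2\|\Delta q\|\le B:=8.8\,T\varepsilon^{-1/2}$.

With $q_j=q(|\mathbf x-\mathbf x_j|)$, we define the *source strength* of the $j$th core as

$$\alpha_j=\int q_j\,[w(t_j+T)-w(t_j)]\,d^3x-\frac i2\int_{I_j}\!\int w\,\Delta q_j\,d^3x\,dt. \tag{6}$$

It is a complex volume. For an isolated core acting on an ideal gas, it equals $\int w(T)\,d^3x$.

**Proposition 1.** *Let one pulse act on $\psi=1$, and put $\Gamma=2+\kappa_0+\frac32\kappa_0^{-1/3}$. For every core, throughout the pulse,*

$$\|w\|\le M_1:=A+e^{\Gamma T/2}\big\{[1+2(1+\kappa_0)T]A+B+\beta\big\},\qquad |\alpha|\le(A+B)M_1. \tag{7}$$

*For an ideal, lossless gas with $\beta=0$, one has $|\alpha|\le2A^2+3AB+B^2/2$.*

This statement requires no small parameter. In the example, $A=0.101\,\mu{\rm m}^{3/2}$, $B=0.071\,\mu{\rm m}^{3/2}$ and $e^{\Gamma T/2}=3.2$. An isolated core ($\beta=0$) therefore has

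$$|\alpha|\le0.12\,\mu{\rm m}^3, \tag{8}$$

and $|\alpha|\le0.045\,\mu{\rm m}^3$ in an ideal gas.

For comparison, the $s$-wave potential of the whole orbit has $\Theta:=\int\theta\,d^3x=2.16\,\mu{\rm m}^3$. A flat core with the depth of 680 MHz quoted in [6] would have an integrated phase of $63\,\mu{\rm m}^3$. Spatial averaging would let such a core dominate the signal. It cannot, because only a limited number of atoms can reach it during the pulse.

### 3.2. Density waves from a sequence of excitations

For a complex field $f$, let $\hat f$ denote the pair of Fourier transforms of ${\rm Re}f$ and ${\rm Im}f$. Linearising (4) at $V=0$ gives a propagator $S(t,s)$, defined by

$$\partial_t\hat f=\begin{pmatrix}-2\kappa&k^2/2\\-k^2/2-2g&0\end{pmatrix}\hat f. \tag{9}$$

The wave launched by the imprinted phases and by point sources at the ions is

$$w^{\rm lin}(t)=\sum_{t_j\le t}S(t,t_j)\big[i\theta_j+\alpha_j\,\delta(\mathbf x-\mathbf x_j)\big],\qquad n^{\rm lin}_\sigma=2G_\sigma*{\rm Re}\,w^{\rm lin}. \tag{10}$$

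**Theorem.** *Fix $\kappa_0>0$, $\sigma>0$, $t_*$ and $N_{\rm exc}$. There is a constant $C$, depending only on these four numbers, such that for all potentials (1) with $\varepsilon,\beta\le1$ the solution of (4) obeys*

$$\sup_{\mathbf x}\int_0^{t_*}\big|n_\sigma-n_\sigma^{\rm lin}\big|\,dt\le C(\beta+\varepsilon^3)(\beta+\varepsilon^{3/16}), \tag{11}$$

$$|\alpha_j|\le C(\varepsilon^3+\beta\varepsilon^{3/2}). \tag{12}$$

*The scale $\varepsilon^3$ is attained. For a single pulse with $a=\varepsilon$ and $T=\varepsilon^2$, there are cores with $\alpha=\varepsilon^3\alpha_v+O(\varepsilon^5+\beta\varepsilon^{3/2})$, where $\alpha_v$ is a constant with ${\rm Re}\,\alpha_v<0$.*

The two contributions to (10) have sizes $\beta$ and $\varepsilon^3$. The error (11) is of higher order than their sum, however strong the nonlinearity becomes inside the core. We do not claim that the exponent $3/16$ is optimal.

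Three consequences follow.

1. A core affects the leading resolved signal only through one complex number per pulse.
2. Take an orbital potential of fixed shape, whose own signal is of order $\beta$. Replacing the cores by any others changes that signal by a relative amount $O(\varepsilon^3/\beta+\beta+\varepsilon^{3/16})$. The waves are thus insensitive to *all* cores when $\varepsilon^3\ll\beta\ll1$.
3. When $\beta\lesssim\varepsilon^3\ll1$, some cores produce a signal at least comparable to that of the orbit. Being much smaller than the healing length does not by itself make a core irrelevant.

The sum in (10) also explains the approximately linear growth of the signal with $N_{\rm exc}$ seen in [6].

### 3.3. When the core becomes visible

We now evaluate (10) for one spherical excitation, in physical units. The background density decays by only 0.2% in 700 μs, so we put $\kappa=0$ and $g=1$ in (9). With $\omega=ck\sqrt{1+\lambda^2k^2/4}$ and $\tilde\theta(k)$ the Fourier transform of $\theta$,

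$$n^{\rm lin}_\sigma=\frac1{2\pi^2r}\int_0^\infty\! dk\,k\sin(kr)\,e^{-\sigma^2k^2/2}\Big[2\,{\rm Re}\,\alpha\cos\omega t+(\tilde\theta+{\rm Im}\,\alpha)\frac{\hbar k^2}{m\omega}\sin\omega t\Big]. \tag{13}$$

Let $n_{\rm c}$ be the part of (13) containing $\alpha$. Appendix C shows that, for every $y\ge0$ with $\Sigma^2:=\sigma^2-\lambda^2cty>0$,

$$|n_{\rm c}(r,t)|\le\frac{|\alpha|}{\pi^2r}\Big(\frac1{\Sigma^2}+\sqrt{\frac\pi2}\,\frac y\Sigma\Big)\exp\Big[\frac{\sigma^2y^2}2-y(r-ct)\Big]. \tag{14}$$

The signal of the core is therefore exponentially small outside the sound cone, even with the full Bogoliubov dispersion.

To see what happens later, consider the acoustic regime $\sigma\gg\lambda$ and $\lambda^2ct\ll\sigma^3$, where $\omega\simeq ck$. The outgoing part of (13) depends only on $s=r-ct$:

$$r\,n^{\rm lin}_\sigma\simeq\frac\lambda2\,\partial_s\big[P_\sigma(s)+{\rm Im}\,\alpha\;sG_\sigma(s)\big]+{\rm Re}\,\alpha\;sG_\sigma(s). \tag{15}$$

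Here $P_\sigma$ is the one-dimensional Gaussian smoothing of $P(s)=s\,\theta(|s|)$. For the classical electron density, whose use we justify in section 3.4,

$$P(s)=\frac{\Theta}{2\pi^2R}\,\frac{{\rm sgn}\,s}{\sqrt{|s|(R-|s|)}},\qquad |s|<R, \tag{16}$$

and $P=0$ otherwise.

The outgoing wave thus has three pulses: rarefactions at $s=\pm R$, and a compression at $s=0$. The core contributes only near $s=0$, and this part leaves the orbit at

$$t=R/c\approx455\,\mu{\rm s}.$$

The simulations of [6] end at 260 μs, when only the leading pulse has emerged. At their comparison time of 231 μs, (15) gives about $-2\times10^{-3}$ at $r=R+ct$. Taking $y=5.5\,\mu{\rm m}^{-1}$ in (14) bounds the core contribution there by $3.4\times10^{-3}|\alpha|/\mu{\rm m}^3$. This is about $4\times10^{-4}$ even at the limit (8).

Once the central pulse has emerged, the exponential suppression is gone. For $\sigma\ll R$, its orbital part has height $\lambda P'_\sigma(0)/2$, where $P_\sigma'(0)\simeq0.822\,\Theta/(2\pi^2R^{3/2}\sigma^{3/2})$. Since $\max_s sG_\sigma=0.0385/\sigma^2$, the last term of (15) has relative size

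$$1.85\,\frac{|{\rm Re}\,\alpha|\,R^{3/2}}{\Theta\,\lambda\,\sigma^{1/2}}. \tag{17}$$

This ratio does not decay with distance, and blurring reduces it only as $\sigma^{-1/2}$. In the example it is about 7% if $|{\rm Re}\,\alpha|$ equals the core volume, and of order one at the limit (8). A trace of the core can therefore reach the outside of the orbit on optically resolvable scales.

### 3.4. Dependence on the radial oscillations

Take a hydrogenic $\nu s$ state and an energy-independent electron-atom scattering length, as in [8]. Then $R=2\nu^2a_0$ and $\tilde\theta=\Theta F_\nu(k)$, where $F_\nu$ is the elastic form factor. Form factors and their quasiclassical limits are well studied [14]. What we need is an error bound valid at every wave number.

**Proposition 2.** *For all $\nu\ge1$ and all $p=kR/2\ge0$,*

$$\Big|F_\nu(k)-\frac{\sin p}{p}J_0(p)\Big|\le\frac{p(p+3)}{8\nu^2}. \tag{18}$$

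The function $J_0(p)\sin p/p$ is the form factor of the classical density underlying (16). The rate $\nu^{-2}$ is exact, since the difference behaves as $-p^2/(12\nu^2)$ for small $p$.

Insert (18) into (13) and use $\hbar k^2/m\omega\le\lambda k$. At fixed $\alpha$, removing the oscillations changes $n_\sigma^{\rm lin}$ by at most

$$\frac{\Theta\lambda}{16\pi^2\nu^2\,r}\Big(\frac{R^2}{\sigma^5}+\frac{3R}{\sigma^4}\Big) \tag{19}$$

at all times. For $\nu=130$, close to the effective quantum number of Rb $133s$, this is below $3\times10^{-5}\,\mu{\rm m}/r$, or about 0.5% of the leading pulse above.

Tiwari et al. report a factor of about 1.5 between the quantum and classical potentials near the centre. In the hydrogenic model this cannot be a first-order effect of the oscillations. We have not determined its origin.

## 4. Position averaging and apparent heating

In [6], the uncondensed density $\rho_u$ is the total density minus the squared modulus of the mean field. The mean runs over both quantum noise and impurity positions $X$. If $\Phi_X$ is the mean field at fixed $X$, the law of total variance gives

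$$\rho_u=\mathbb E_X\,\rho_{u|X}+\mathbb E_X\big|\Phi_X-\mathbb E_X\Phi_X\big|^2. \tag{20}$$

The second term is present even if every run is fully condensed. The same distinction between deformation and depletion is known for disordered condensates [15]. In mean-field theory, this term integrates to at most $\rho_0\mathbb E_X\|w\|^2$, which (7) and (B.1) bound independently of the core.

Its size for one pulse can be estimated, to logarithmic accuracy only, by putting $w\approx i\theta$ and using (16). We cut the integral off at $r_1\approx0.13\,\mu$m, where $\theta\approx1$, and at $r_2\approx0.05\,\mu$m from the edge of the orbit. This gives

$$\rho_0\|w\|^2\approx\frac{\rho_0\Theta^2}{\pi^3R^3}\ln\frac{R^2}{r_1r_2}\approx65 .$$

Subtracting the position-averaged field removes roughly 12 of these atoms. The 65 uncondensed atoms reported in [6] for one excitation are thus of the size expected from position averaging alone. The estimate accounts for less than half of the 1300 reported after ten excitations.

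## 5. Conclusions

We have shown that, in the nonlinear GPE with three-body loss, every small and briefly applied core reduces to a point source of sound, with a strength and an error bounded independently of its depth. This extends the numerical observation of [6] to arbitrary cores and pulse sequences, and gives the condition $\varepsilon^3\ll\beta$ under which it holds. It also separates the two features studied there. At leading order the radial oscillations remain unimportant at all times, while the core is hidden only until its sound arrives.

The limits of these results are as follows.

- The theorem is asymptotic. Its constant grows with $t_*$ and diverges as $K_3\to0$.
- The $133s$ example has $\varepsilon\approx0.5$ and $\beta>1$ in the units of (4). Proposition 1 applies to it rigorously. The wave amplitudes in sections 3.3 and 3.4 are leading-order predictions whose accuracy the theorem does not certify.
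- We assume a homogeneous gas and a prescribed potential, and neglect collisions beyond mean-field theory. The strong trilobite potentials inferred in [5] are not covered by the small-$\beta$ expansion.

A direct test would be to continue the simulations of [6] beyond $t=R/c$ and compare the central pulse for different cores.

## Appendix A. Comparison estimate

Let $\chi$ be a comparison field with residual

$$\mathcal R=\Big[-i\partial_t-\tfrac12\Delta+V+g(|\chi|^2-1)-\tfrac i2\kappa(|\chi|^4-1)\Big]\chi .$$

The difference $d=\psi-\chi$ obeys

$$i\partial_td=\big[-\tfrac12\Delta+V+g(|\psi|^2-1)\big]d+g(|\psi|^2-|\chi|^2)\chi-\tfrac i2\kappa\big(|\psi|^4\psi-|\chi|^4\chi-d\big)+\mathcal R .$$

The first bracket is Hermitian and does not change $\|d\|$. For the other terms we use $\big||\psi|^2-|\chi|^2\big|\le(|\psi|+|\chi|)|d|$ and the identity

$${\rm Re}\,\bar d\,(|\psi|^4\psi-|\chi|^4\chi)=\tfrac12(|\psi|^4+|\chi|^4)|d|^2+\tfrac12(|\psi|^4-|\chi|^4)(|\psi|^2-|\chi|^2),$$

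whose last term is nonnegative. This gives

$$\frac{d}{dt}\|d\|^2\le2\|\mathcal R\|\|d\|+\int\Big[\kappa+2g|\chi|(|\psi|+|\chi|)-\frac\kappa2(|\psi|^4+|\chi|^4)\Big]|d|^2 . \tag{A.1}$$

The square bracket is bounded above for all $\psi$ and $\chi$. The nonlinearity is therefore monotone up to a linear shift, and the standard monotonicity method [16] gives a unique solution in the class of section 2.2. In that class, (A.1) is justified by mollifying in space.

If $|\chi|\le1$, the bracket is at most $\Gamma$, because

$$\max_{y\ge0}\,(2gy-\kappa y^4/2)=\tfrac32g^{2/3}\kappa_0^{-1/3}.$$

Keeping half of the loss term and using $|d|^4\le8(|\psi|^4+|\chi|^4)$, we also obtain

$$\frac{d}{dt}\|d\|^2+\frac{\kappa}{32}\int|d|^6\le2\|\mathcal R\|\|d\|+C\|d\|^2 . \tag{A.2}$$

**Proof of Proposition 1.** Choose $\chi=1-q$. Then $V_{\rm c}\chi=0$, so the core drops out of $\mathcal R$. Since $1-\chi^2\le2q$ and $1-\chi^4\le4q$,

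$$\|\mathcal R\|\le\tfrac12\|\Delta q\|+\|V_{\rm o}\|+2(1+\kappa_0)\|q\| . \tag{A.3}$$

Integrate $\frac d{dt}\|d\|\le\|\mathcal R\|+\frac\Gamma2\|d\|$ from $d(0)=q$, and use $w=d-q$. This proves the first bound in (7). The Cauchy-Schwarz inequality in (6) gives the second.

For the ideal gas, the same argument yields $\|w(t)\|\le2A+Bt/T$. Hence $|\alpha|\le A(2A+B)+B(2A+B/2)$. ∎

## Appendix B. Proof of the theorem

Put $M=\beta+\varepsilon^{3/2}\le2$. Let $\chi=1-q_j$ during $I_j$, and $\chi=1$ otherwise. Constants depend only on $\kappa_0,\sigma,t_*,N_{\rm exc}$.

**Step 1: bounds independent of the core.** Between pulses $\mathcal R=0$. During a pulse, (A.3) and $T\le\varepsilon^2$ give $\int\|\mathcal R\|dt\le CM$. At each switching time, $\|d\|$ jumps by at most $A$. Gronwall's inequality applied to (A.2), with $\int q^6\le A^2$, then gives

$$\sup_t\|w\|^2+\int_0^{t_*}\!\!\int|w|^6\le CM^2 . \tag{B.1}$$

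Inserting this into (6) proves (12).

Write (4) as

$$\partial_tw=\mathcal Lw-iV(1+w)+\mathcal N,\qquad \mathcal Lw=\tfrac i2\Delta w-2(\kappa+ig)\,{\rm Re}\,w .$$

Here $\mathcal L$ generates (9), and $|\mathcal N|\le C(|w|^2+|w|^5)$. Since $|w|^5\le|w|^2+|w|^6$, (B.1) gives $\iint|\mathcal N|\le CM^2$.

**Step 2: replacing the core by a source.** The field $z=\chi w$ equals $w$ outside the pulses. Because $\chi$ is real and $\chi V_{{\rm c},j}=0$, it satisfies

$$\partial_tz=\mathcal Lz+\sum_j\big(-iV_{{\rm o},j}+s_j+r_j\big)+\chi\mathcal N$$

in the sense of distributions, where

$$s_j=\big[i\nabla\!\cdot\!(w\nabla q_j)-\tfrac i2w\Delta q_j\big]\mathbf 1_{I_j}+q_jw\,\big[\delta(t-t_j-T)-\delta(t-t_j)\big],$$

$$r_j=iV_{{\rm o},j}(q_j-\chi w).$$

By (B.1), $\iint|r_j|\le C\beta M$. The space-time integral of $s_j$ is exactly $\alpha_j$. Scaling of (5) gives

$$\|q\|+T\|\Delta q\|\le C\varepsilon^{3/2},\qquad \|rq\|+T\|r\Delta q\|+T\|\nabla q\|\le C\varepsilon^{5/2}.$$

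Using the Cauchy-Schwarz inequality and $|e^{-i\mathbf k\cdot(\mathbf x-\mathbf x_j)}-1|\le k|\mathbf x-\mathbf x_j|$, we find

$$\int|\hat s_j|\,dt\le CM\varepsilon^{3/2}(1+\varepsilon k),\qquad \Big|\int\hat s_j\,dt-\widehat{\alpha_j\delta_{\mathbf x_j}}\Big|\le CM\varepsilon^{5/2}k .$$

The $k^2$ part of the matrix in (9) is antisymmetric, so $|S(t,s)|\le C$ uniformly in $k$. The equation for $S$ then gives $|S(t,s)-S(t,t_j)|\le C(1+k^2)\varepsilon^2$ for $s\in I_j$. It also shows that all $\mathbf k$-derivatives of $S$ are polynomially bounded.

Let $b(\mathbf k)=\sum_j\int|\hat V_{{\rm o},j}|dt$, so that $\|b\|\le C\beta$. For $t$ outside the pulses, Duhamel's formula yields both

$$|\hat w|\le C\big[b+M^2(1+\varepsilon k)\big] \tag{B.2}$$

and

$$w=w^{\rm lin}+e+\int_0^tS(t,s)\,\chi\mathcal N\,ds,\qquad |\hat e|\le C(1+k)^3\big[\beta M+M\varepsilon^{5/2}+\varepsilon^2b\big]. \tag{B.3}$$

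The global bound $CM^2$ on $\mathcal N$ is not sufficient, since it is as large as the core signal $\varepsilon^3$. The next step improves it locally.

**Step 3: fast atoms leave.** We claim that, for every unit cube $Q$,

$$\int_0^{t_*}\!\!\int_Q|w|^2\le CD,\qquad D=\beta^2+M^{5/2}. \tag{B.4}$$

The pulses contribute at most $C\varepsilon^2M^2\le CD$. It remains to treat each interval $I$ on which $V=0$.

Set $K=16M^{-1/2}$, so that $K\ge8$ and $\varepsilon K\le16$. Choose a smooth partition of unity in Fourier space, consisting of a low part supported in $k\le K$ and multipliers $\Pi_{N,\mathbf e}$. Here $N=K,2K,4K,\dots$, and $\mathbf e$ runs over the six signed coordinate directions. The symbol of $\Pi_{N,\mathbf e}$ is a fixed function of $\mathbf k/N$, supported where $N/2\le k\le2N$ and $\mathbf k\cdot\mathbf e\ge k/2$. Its convolution kernel has an $L^1$ norm independent of $N$, so it is uniformly bounded on every $L^p$.

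By (B.2), the low part of $w$ has squared norm at most $C(\beta^2+K^3M^4)\le CD$.

For the other parts, note that on $I$

$$\partial_tw=\tfrac i2\Delta w+F_1+F_5,\qquad |F_1|\le C|w|,\quad |F_5|\le C|w|^5 .$$

Let $f=\Pi_{N,\mathbf e}w$. With $\mathbf y$ the centre of $Q$ and $\zeta=\mathbf e\cdot(\mathbf x-\mathbf y)$, define $\varphi=\sin\zeta/\zeta$ and $h=\int_{-\infty}^\zeta\varphi^2\in[0,\pi]$. The continuity equation for $f$ gives

$$\frac d{dt}\int h|f|^2={\rm Im}\int\overline{\varphi f}\;\mathbf e\!\cdot\!\nabla(\varphi f)+2\,{\rm Re}\int h\bar f\;\Pi_{N,\mathbf e}(F_1+F_5).$$

The Fourier transform of $\varphi$ is supported in $[-1,1]$. That of $\varphi f$ is therefore supported in $\mathbf k\cdot\mathbf e\ge N/4-1\ge N/8$, and the first term on the right is at least $N\|\varphi f\|^2/8$.

By Hölder's inequality and (B.1), the time integral of the second term is bounded in modulus by $C\iint(|w|^2+|w|^6)\le CM^2$. Also $\int h|f|^2\le CM^2$, and $\varphi\ge1/2$ on $Q$. Consequently

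$$\int_I\!\int_Q|f|^2\le CM^2/N .$$

Summing the square roots over $N$ and $\mathbf e$, we find that the high part of $w$ contributes at most $CM^2/K\le CM^{5/2}$. This proves (B.4).

**Step 4: collecting the errors.** Hölder's inequality with (B.1) and (B.4) gives $\iint_Q|w|^5\le CD^{1/4}M^{3/2}$. Since $D\le CM^2$, the same bound holds for $\iint_Q|w|^2$ and for $\iint_Q|\mathcal N|$.

The kernel of $G_\sigma*S(t,s)$ decays faster than any power, uniformly in $s$ and $t$. Summing over cubes, the smoothed last term of (B.3) is thus at most $CD^{1/4}M^{3/2}$ everywhere. The same bound holds for $\int G_\sigma*|w|^2dt$, which is the remaining term in $n=2\,{\rm Re}\,w+|w|^2$.

During the pulses, both $|n_\sigma|$ and $|n^{\rm lin}_\sigma|$ are at most $CM$. Altogether, the left side of (11) is at most

$$C\big[\beta M+\varepsilon^2M+D^{1/4}M^{3/2}\big]\le C\big[\beta^2+\beta\varepsilon^{3/2}+\beta^{1/2}\varepsilon^{9/4}+\varepsilon^{51/16}\big].$$

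Since $\beta^{1/2}\varepsilon^{9/4}\le(\beta+\varepsilon^3)\varepsilon^{3/4}$, this proves (11).

**Step 5: optimality.** Take a smooth real function $v$ supported in the unit ball, and let $V_{\rm c}=\varepsilon^{-2}v(\mathbf x/\varepsilon)$. Constants in this step may depend on $v$. Let $\Psi$ solve $i\partial_t\Psi=(-\frac12\Delta+v)\Psi$ with $\Psi(0)=1$. Then $\Psi-1$ is a Schwartz function, uniformly for $t\in[0,1]$.

Apply (A.1) with the comparison field $\Psi(\mathbf x/\varepsilon,t/\varepsilon^2)$. Its residual satisfies $\int\|\mathcal R\|dt\le C(\beta+\varepsilon^{7/2})$, so $\|d\|\le C(\beta+\varepsilon^{7/2})$.

Evaluated on the comparison field, (6) equals $\varepsilon^3\alpha_v$ with $\alpha_v=\int[\Psi(1)-1]\,d^3x$. This follows by differentiating $\int(1-q)w$ in time. Hence $\alpha=\varepsilon^3\alpha_v+O(\varepsilon^5+\beta\varepsilon^{3/2})$.

Finally, $\alpha_v=-i\int_0^1\!\int v\Psi$ and $\|\Psi(t)-1\|\le t\|v\|$, so $|\alpha_v+i\int v|\le\|v\|^2/2$. Thus $\alpha_v\ne0$ whenever $|\int v|>\|v\|^2/2$. Number conservation then gives $2\,{\rm Re}\,\alpha_v=-\|\Psi(1)-1\|^2<0$. ∎

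## Appendix C. Sound cone

In the units of (4), let $H=k\tau_x+\frac12k^2\tau_z$, where $\tau_x,\tau_z$ are Pauli matrices. Since $H^2=\omega^2$, the terms containing $\alpha$ in the bracket of (13) equal

$$E(k)={\rm tr}\big[({\rm Re}\,\alpha-i\tau_z{\rm Im}\,\alpha)\,e^{iHt}\big].$$

This function is entire and even in $k$. Therefore

$$n_{\rm c}=\frac1{4\pi^2ir}\int_{-\infty}^\infty k\,e^{ikr-\sigma^2k^2/2}E(k)\,dk .$$

For $k=x+iy$, the anti-Hermitian part of $H$ has norm $y\sqrt{1+x^2}\le y(1+x^2/2)$. Hence $|E|\le2|\alpha|e^{ty(1+x^2/2)}$. If $\Sigma^2=\sigma^2-ty>0$, we may shift the contour to ${\rm Im}\,k=y$, which gives

$$|n_{\rm c}|\le\frac{|\alpha|}{2\pi^2r}\,e^{\sigma^2y^2/2-y(r-t)}\int_{-\infty}^\infty(|x|+y)\,e^{-\Sigma^2x^2/2}dx .$$

Evaluating the integral and restoring units yields (14). ∎

## Appendix D. Form factor

Let $x=2r/R$. The reduced radial function $u$, normalised by $\int_0^\infty u^2dx=1$, satisfies $u''+\Omega u=0$ with $\Omega=\nu^2(2/x-1)$ and $u(0)=0$. Its square obeys

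$$(u^2)'''+4\Omega(u^2)'+2\Omega'u^2=0 .$$

Multiply by $xf(x)$ and integrate by parts. The boundary terms vanish. With $\langle f\rangle=\int fu^2dx/x$, we obtain the hypervirial relation

$$\Big\langle(1-x)f+x(2-x)f'+\frac{x(xf)'''}{4\nu^2}\Big\rangle=0 .$$

The choices $f=1$ and $f=x$ give $\langle1\rangle=\langle x\rangle=1$ and $\langle x^2\rangle=3/2$. Thus $\mathcal I(p)=\langle e^{ipx}\rangle$ satisfies $|\mathcal I'|\le1$ and $|\mathcal I''|\le3/2$. The form factor is $F_\nu={\rm Im}\,\mathcal I/p$.

The choice $f=e^{ipx}$ gives

$$p\mathcal I''+(1-2ip)\mathcal I'-i\mathcal I=-\frac{(p^3\mathcal I')'}{4\nu^2}.$$

Hence $Z=e^{-ip}\mathcal I-J_0(p)$ has $Z(0)=Z'(0)=0$ and solves

$$Z''+\frac{Z'}p+Z=-\frac{e^{-ip}}{4\nu^2}\big(p^2\mathcal I''+3p\mathcal I'\big).$$

The term $Z'/p$ can only decrease $|Z|^2+|Z'|^2$. Therefore

$$|Z(p)|\le\frac1{4\nu^2}\int_0^p\Big(\frac32s^2+3s\Big)ds=\frac{p^2(p+3)}{8\nu^2}.$$

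Since $F_\nu-J_0(p)\sin p/p={\rm Im}(e^{ip}Z)/p$, this proves (18).

The choice $f=x^2$ gives $\langle x^3\rangle=5/2+1/(2\nu^2)$, which yields the small-$p$ behaviour quoted in section 3.4. ∎
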